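\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Fact}[Th]{Fact}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\title[Contiguity relations for arbitrary arrangements]
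{Contiguity relations of hypergeometric integrals for arbitrary hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the contiguity relations of the hypergeometric integrals
of an arbitrary complex hyperplane arrangement.
For every integral shift of the parameters, we determine the least common denominator
of the contiguity matrix and the ranks of its residues, and we show that no other
basis of the twisted cohomology group gives a denominator of smaller degree.
Once this denominator is cleared, the relations hold for all complex parameters.
As an application, we obtain non-singular recurrences for the normalizing constants
of two-way contingency tables with structural zeros.
\end{abstract}

\maketitle

\section{Introduction}
Let $L_0,\ldots,L_n$ be non-zero linear forms spanning the dual space of $\C^{k+1}$,
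and let $T\subset\PP^k$ be the complement of the hyperplanes $L_j=0$.
The hypergeometric integrals of this arrangement are
\begin{align}\label{integral}
  \int_\Gamma L_0^{\al_0}\cdots L_n^{\al_n}\,\vph ,
\end{align}
where $\Gamma$ is a twisted cycle in $T$, and $\vph$ is a homogeneous rational $k$-form
with poles along the hyperplanes, such that the integrand is a multivalued form on $T$.
For $k=1$, this is the Euler integral of Lauricella's $F_D$.
A contiguity relation expresses the integrals with parameter $\al+\nu$,
$\nu\in\Z^{n+1}$, by those with parameter $\al$.

The cohomological study of these relations goes back to Aomoto \cite{A}.
Goto \cite{G1} wrote them down for $k=1$ in terms of intersection numbers.
He assumed $\al_j\notin\Z$, and reached the integral parameters needed in statistics
by a separate limit argument.
Goto and Matsumoto \cite{GM} treated arrangements in general position in any dimension.
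In \cite{G2}, exactly one $(k+1)$-tuple of hyperplanes is allowed to meet in a point.
Further degenerations, such as those giving ${}_pF_{p-1}$ or Lauricella's $F_A$, are left open there.
For an individual arrangement, the contiguity matrices can be computed by the
algorithm of Matsubara-Heo and Telen \cite{MT}, or by evaluating intersection numbers
as residues \cite{MH} and inverting the intersection matrix.
As far as we know, neither a closed formula for these matrices nor their exact
denominators have been given in general.

In this paper, we remove the assumptions on the arrangement and on the parameters.
For a shift $e_p-e_q$, we express the contiguity matrix as a finite sum over chains of flats
(formula (\ref{unit})), with no matrix inversion.
The matrix of any other shift $\nu$ is a product of these.
Many poles cancel in the sum and in the product, and our main result, Theorem \ref{main},
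says exactly which remain. With the normalization $\sum_j\al_j=1$,
the least common denominator is
\[
  \prod_{F:\ \nu_F<0}(\al_F-1)(\al_F-2)\cdots(\al_F+\nu_F),
  \qquad \al_F=\sum_{j\in F}\al_j,\quad \nu_F=\sum_{j\in F}\nu_j ,
\]
where $F$ runs over the proper flats whose restriction and contraction are both connected.
No change of basis lowers its degree. After multiplication by it,
the relation is valid for every complex $\al$, resonant or not.
A similar product over the facets of a cone occurs in Saito's $b$-functions
for normal $A$-hypergeometric systems \cite{Sa}.

We use the logarithmic forms which have no residue at any vertex of a chosen hyperplane $L_q=0$.
This space is known. It is studied by Pfister \cite{P}, and for a real arrangement
it is spanned by the canonical forms of the bounded chambers, which give a basis of the generic twisted
cohomology group by Eur and Lam \cite{EL}.
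Our starting point is that, after division by $L_q$, it does not depend on $q$.
This extends the diagonal factor in the formula of \cite{GM} to all arrangements.

Section \ref{sec-coh} fixes the notation and introduces the intersection form.
Section \ref{sec-cont} contains the formula and the main theorem.
The formula rests on Proposition \ref{proj}, which is proved in Section \ref{sec-proof}.
We determine the poles in Section \ref{sec-poles}, and pass to arbitrary parameters in
Section \ref{sec-res}. Section \ref{sec-app} deals with contingency tables.

\section{Twisted cohomology group and intersection form}\label{sec-coh}
We put $E:=\{0,\ldots,n\}$. For $v\in\C^E$ and $S\subset E$, we write
$v_S:=\sum_{j\in S}v_j$, $L^v:=\prod_jL_j^{v_j}$ and $S^c:=E\setminus S$.
The unit vectors of $\C^E$ are $e_j$, and $\fa_s:=\{\al\in\C^E\mid\al_E=s\}$.

Let $M$ be the matroid of the forms $L_j$; proportional forms are allowed.
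Thus $\rk S$ is the dimension of the span of $\{L_j\}_{j\in S}$, and $S$ is a \emph{flat}
if this span contains no $L_j$ with $j\notin S$.
A flat is \emph{proper} if it is neither $\emptyset$ nor $E$.
For flats $G\subset F$ with $\rk F=\rk G+1$, we write $G\lessdot F$.
The matroid is \emph{connected} if $\rk S+\rk S^c>k+1$ whenever $\emptyset\neq S\neq E$.
The beta invariant $\beta(M)=(-1)^k\chi(T)$ is non-negative, and is positive if and only if
$M$ is connected \cite{C}, \cite{OT2}.

For a proper flat $F$, the restriction $M|F$ is the matroid of $\{L_j\}_{j\in F}$.
The contraction $M/F$ is the matroid of the forms $\{L_j\}_{j\notin F}$ on
$\bigcap_{j\in F}\Ker L_j$. We put
\[
  m_F:=\beta(M|F)\,\beta(M/F),
\]
and $m_S:=0$ if $S$ is not a flat.
Following \cite{FS}, we call a proper flat $F$ a \emph{flacet} if $m_F>0$.

Let $\Omega^i_s$ be the space of regular $i$-forms on
$\hat T:=\{t\in\C^{k+1}\mid\prod_jL_j(t)\ne0\}$ which are homogeneous of degree $s$,
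where $t_i$ and $dt_i$ have degree $1$. We put
\[
  \ep_j:=d\log L_j,\quad \om_S:=\sum_{j\in S}\al_j\ep_j,\quad
  \om:=\om_E,\quad \na_\al:=d+\om\we .
\]
For $s\in\Z$ and $\al\in\fa_s$, the twisted cohomology group is
\[
  H(\al):=\Omega^{k+1}_{-s}/\na_\al\Omega^k_{-s}.
\]
For $\nu\in\Z^E$, multiplication by $L^\nu$ is an isomorphism $H(\al+\nu)\to H(\al)$.
Let $\pa$ be the contraction with the Euler vector field.
It is an antiderivation with $\pa^2=0$ and $\pa\ep_j=1$.
We have $\Omega^i_0=\Omega^i(T)\oplus\ep_0\we\Omega^{i-1}(T)$, so for $s=0$ the map $\pa$
identifies $H(\al)$ with the usual group $H^k(T,\na_\al)$ of \cite{AK}.
For every $s$, a compact twisted cycle $\Gamma$ defines the linear form
$\vph\mapsto\int_\Gamma L^\al\,\pa\vph$ on $H(\al)$.
We call $\al$ \emph{generic} if $\al_F\notin\Z$ for all proper flats $F$.

Let $A=\bigoplus_iA^i$ be the $\C$-algebra generated by the $\ep_j$.
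For an ordered subset $J\subset E$, let $\ep_J$ be the product of the $\ep_j$, $j\in J$.
For a flat $F$, let $A_F$ be the span of the $\ep_J$ with $J$ a basis of $F$.

\begin{Fact}\label{fact}
\begin{enumerate}[(1)]
\item {\rm (\cite[Chapter 3]{OT1})} We have $A=\bigoplus_FA_F$, where $F$ runs over all flats.
\item {\rm (\cite{ESV}, \cite{OT2})} For generic $\al\in\fa_0$, the natural map
$A_E/(\om\we A^k)\to H(\al)$ is an isomorphism, and $\dim H(\al)=\beta(M)$.
\end{enumerate}
\end{Fact}

For $x\in A_F$, we write $\pa x=\sum_{G\lessdot F}\pa_Gx$ with $\pa_Gx\in A_G$.
If $j\in F$, then $\ep_j\we x=0$. Applying $\pa$, we get
\begin{align}\label{euler}
  x=\ep_j\we\pa x\quad(j\in F),\qquad \al_F\,x=\om_F\we\pa x .
\end{align}
A \emph{chain} is a sequence of flats $\bG=(E=G_0\gtrdot G_1\gtrdot\cdots\gtrdot G_l)$,
and we put
\[
  \pa_\bG:=\pa_{G_l}\cdots\pa_{G_1}:A_E\longrightarrow A_{G_l}.
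\]
For a basis $J$ of $E$, we have $\pa_\bG\ep_J=\pm\ep_{J\cap G_l}$ if each $G_i$ is spanned by
$J\cap G_i$, and $\pa_\bG\ep_J=0$ otherwise.
The chain is \emph{complete} if $G_l=\emptyset$; then $\pa_\bG\vph$ is a number.
By (\ref{euler}), $\pa$ is injective on $A_F$ for $F\neq\emptyset$, so these numbers determine $\vph\in A_E$.

For $\vph,\psi\in A_E$ and $q\in E$, we define
\begin{align*}
  I(\vph,\psi)&:=\sum_{\bG\ \mathrm{complete}}
  \frac{\pa_\bG\vph\cdot\pa_\bG\psi}{\al_{G_1}\cdots\al_{G_k}},\\
  B_q&:=\{\vph\in A_E\mid\pa_G\vph=0\ \text{for all $G\lessdot E$ with $q\in G$}\}.
\end{align*}
By Lam \cite{L}, $I$ is the cohomology intersection form on $\fa_0$, up to a constant factor.
It is closely related to the contravariant form of \cite{SV}.
We need only the following two properties (cf.\ \cite{L}), for which we include a proof.

\begin{Lem}\label{int}
Over the field $\C(\fa_0)$ of rational functions on $\fa_0$, we have
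$I(\om\we A^k,A_E)=0$, and $I$ is non-degenerate on $B_q$.
\end{Lem}
\begin{proof}
Let the $\al_j$ first be independent variables.
Define a bilinear form on $A$ by making the $A_F$ mutually orthogonal and putting
$\langle1,1\rangle=1$ and $\langle x,y\rangle=\langle\pa x,\pa y\rangle/\al_F$ for $x,y\in A_F$, $F\ne\emptyset$.
Then $I=\al_E\langle\ ,\ \rangle$ on $A_E$.
We show $\langle\om\we x,y\rangle=\langle x,\pa y\rangle$ for $x\in A_G$, $y\in A_F$,
by induction on $\rk F$. Both sides vanish unless $G\lessdot F$. In that case,
\[
  \al_F\langle\om\we x,y\rangle=\langle\pa(\om_F\we x),\pa y\rangle
  =\al_F\langle x,\pa y\rangle-\langle\om\we\pa x,\pa y\rangle ,
\]
and the last term is $\langle\pa x,\pa^2y\rangle=0$ by induction.
Hence $I(\om\we x,y)=\al_E\langle x,\pa y\rangle$ for $x\in A^k$, $y\in A_E$, and this vanishes on $\fa_0$.

Embed $A_E$ in a coordinate space by the numbers $\pa_\bG\vph$.
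The image is spanned by integral vectors, and $B_q$ is cut out of it by
the vanishing of the coordinates with $q\in G_1$. So $B_q$ has a real basis.
If $\al_j=1$ for all $j\neq q$, the remaining chains have positive denominators.
The Gram matrix of this basis is then positive definite.
\end{proof}

\section{Contiguity relations}\label{sec-cont}
A flat $G\lessdot E$ corresponds to a vertex $v_G\in\PP^k$ of the arrangement.
On $B_q$, multiplication by $L_p/L_q$ is given by evaluation at the vertices.

\begin{Lem}\label{mult}
For $p,q\in E$ and $\vph\in B_q$, we have
\begin{align}\label{diag}
  \frac{L_p}{L_q}\,\vph=\sum_{G\lessdot E,\ q\notin G}\frac{L_p}{L_q}(v_G)\;\ep_q\we\pa_G\vph ,
\end{align}
and this form belongs to $B_p$.
\end{Lem}
\begin{proof}
Let $G\lessdot E$ with $q\notin G$, and let $J$ be a basis of $G$.
Then $L_p=c_GL_q+\sum_{j\in J}a_jL_j$, where $c_G=(L_p/L_q)(v_G)$.
For $y\in A_G$, (\ref{euler}) gives
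\[
  \ep_q\we\frac{dL_p}{L_q}\we\pa y=\sum_{j\in J}a_j\frac{L_j}{L_q}\,\ep_q\we y
  =\Bigl(\frac{L_p}{L_q}-c_G\Bigr)\ep_q\we y .
\]
Take $y=\pa_G\vph$ and sum over these $G$. Since $\vph\in B_q$, the $y$'s add up to $\pa\vph$.
Thus $\pa^2\vph=0$ and $\vph=\ep_q\we\pa\vph$ yield (\ref{diag}).

Write (\ref{diag}) as $\ep_q\we\eta$ with $\eta=\sum_Gc_G\pa_G\vph$.
Then $\pa(\ep_q\we\eta)=\eta-\ep_q\we\pa\eta$.
The form $\eta$ has no component at a flat $G\ni p$, because $c_G=0$ there.
The form $\ep_q\we\pa\eta$ is the sum, over the flats $K\not\ni q$ of rank $k-1$, of
\[
  \ep_q\we\sum_{G\gtrdot K,\ q\notin G}c_G\,\pa_K\pa_G\vph\ \in A_{K'},
\]
where $K'$ is the flat spanned by $K$ and $q$.
If $p\in K'$, then $L_p\equiv cL_q$ modulo $\{L_j\}_{j\in K}$ for some $c\in\C$.
All the $c_G$ in this sum are then equal to $c$, and the sum vanishes by $\pa^2\vph=0$.
\end{proof}

Exchanging $p$ and $q$, we see that the space
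\[
  \CB:=L_q^{-1}B_q\subset\Omega^{k+1}_{-1}
\]
does not depend on $q$. It does not involve $\al$, and a basis of it is obtained from the
kernel of an integer matrix.

To bring a logarithmic form $\vph\in A_E$ into $B_q$, we use
\begin{align}\label{Pi}
  \Pi_q(\al)\vph:=\vph+\sum_{l=1}^k\ \sum_{E=G_0\gtrdot\cdots\gtrdot G_l\ni q}
  \frac{\om_{G_0}\we\cdots\we\om_{G_{l-1}}\we\pa_\bG\vph}{\al_{G_1}\cdots\al_{G_l}} .
\end{align}

\begin{Prop}\label{proj}
Over $\C(\fa_0)$, we have $A_E=B_q\oplus(\om\we A^k)$, and $\Pi_q$ is the projection onto $B_q$.
In particular, $\dim B_q=\beta(M)$, and $I$ induces a non-degenerate form on $A_E/(\om\we A^k)$.
\end{Prop}

The proof is in Section \ref{sec-proof}. It is valid for every arrangement, including the case $k=0$.
Elsewhere, we assume from now on that $k\geq1$ and that $M$ is connected.
The second assumption only excludes the case $\CB=0$.

For $\al\in\fa_1$ and $p\neq q$, we define an endomorphism of $\CB$, rational in $\al$, by
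$U_{e_p-e_q}(\al)\,b:=L_q^{-1}\,\Pi_q(\al-e_q)(L_pb)$.
Since $L_pb\in B_p$ and $\ep_q\we A_{G_l}=0$ for $q\in G_l$, this reads
\begin{align}\label{unit}
  U_{e_p-e_q}(\al)\,b=\frac{L_p}{L_q}\,b+\frac1{L_q}\sum_{l=1}^k\
  \sum_{\substack{E=G_0\gtrdot\cdots\gtrdot G_l\\ p\notin G_1,\ q\in G_l}}
  \frac{\om_{G_0}\we\cdots\we\om_{G_{l-1}}\we\pa_\bG(L_pb)}{(\al_{G_1}-1)\cdots(\al_{G_l}-1)} .
\end{align}
We call $\nu\in\Z^E$ a \emph{shift} if $\nu_E=0$.
Every shift is a sum $\nu^1+\cdots+\nu^N$ of \emph{steps} $e_p-e_q$, and we put
\begin{align}\label{prod}
  U_\nu(\al):=U_{\nu^1}(\al)\,U_{\nu^2}(\al+\nu^1)\cdots U_{\nu^N}(\al+\nu^1+\cdots+\nu^{N-1}).
\end{align}

\begin{Lem}\label{gen}
For generic $\al\in\fa_1$, the map $\CB\to H(\al)$ is an isomorphism, and
$L^\nu b=U_\nu(\al)b$ in $H(\al)$ for all $b\in\CB$.
Hence $U_\nu$ does not depend on the choice of the steps, and $U_\nu(\al)^{-1}=U_{-\nu}(\al+\nu)$.
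\end{Lem}
\begin{proof}
Multiplication by $L_q$ maps $H(\al)$ isomorphically to $H(\al-e_q)$, and $\CB$ to $B_q$.
In $H(\al-e_q)$ we have $\vph=\Pi_q(\al-e_q)\vph$ for $\vph\in A_E$, because the difference
is $\na_{\al-e_q}$ of an element of $A^k$.
So $B_q\to H(\al-e_q)$ is surjective by Fact \ref{fact}, and both sides have dimension $\beta(M)$.
Taking $\vph=L_pb$ gives the relation for one step, and composition gives it for every $\nu$.
The last assertions follow because the generic parameters are Zariski dense.
\end{proof}

We fix a basis $b_1,\ldots,b_{\beta(M)}$ of $\CB$, regard $U_\nu$ as a matrix, and put
\begin{align*}
  \Phi(\al)&:={}^t\Bigl(\int_\Gamma L^\al\,\pa b_1,\ \ldots,\ \int_\Gamma L^\al\,\pa b_{\beta(M)}\Bigr),\\
  d_\nu(\al)&:=\prod_{\substack{F\ \mathrm{flacet}\\ \nu_F<0}}(\al_F-1)(\al_F-2)\cdots(\al_F+\nu_F).
\end{align*}

\begin{Th}[Contiguity relations]\label{main}
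Let $\nu$ be a shift, and let $U_\nu$ be given by {\rm(\ref{unit})} and {\rm(\ref{prod})}.
\begin{enumerate}[(1)]
\item The least common denominator of the entries of $U_\nu$ is $d_\nu$.
Each pole $\al_F=c$ $(1\le c\le-\nu_F)$ is simple, and its residue has rank $m_F$.
\item Let $P_\nu$ be the polynomial matrix $d_\nu U_\nu$.
For every $\al\in\fa_1$, generic or not, and every $b\in\CB$, we have
$d_\nu(\al)L^\nu b=P_\nu(\al)b$ in $H(\al)$. In particular, for every compact twisted cycle $\Gamma$,
\[
  d_\nu(\al)\,\Phi(\al+\nu)={}^tP_\nu(\al)\,\Phi(\al).
\]
\item For every invertible matrix $g$ over $\C(\fa_1)$, the least common denominator of
$g(\al)^{-1}U_\nu(\al)g(\al+\nu)$ has degree at least $\deg d_\nu$.
\end{enumerate}
\end{Th}

We prove (1) and (3) in Section \ref{sec-poles}, and (2) in Section \ref{sec-res}.

\begin{Rem}\label{det}
The proof of (1) also gives
\[
  \det U_\nu(\al)=c_\nu\prod_{F\ \mathrm{flacet}}
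  \Bigl(\frac{\Gamma(\al_F+\nu_F)}{\Gamma(\al_F)}\Bigr)^{m_F}
\]
with $c_\nu\neq0$ independent of $\al$. This agrees with the known Gamma factors
of the period determinant \cite{LS}, \cite{DT}.
\end{Rem}

\begin{Rem}
The relations can be put in the form used in \cite{G1}.
Let $\al\in\fa_0$ be generic, and let $\vph_i\in A_E$ represent a basis of $H(\al)$.
Then $(L_p/L_q)\vph_i$ is cohomologous to
$\psi_i:=(L_p/L_q)\,\Pi_q(\al+e_p-e_q)\vph_i$, which is the logarithmic form given by (\ref{diag}).
So the contiguity matrix is $QC^{-1}$, where $Q=(I(\psi_i,\vph_j))$ and $C=(I(\vph_i,\vph_j))$.
For $k=1$ and $q$ the point at infinity, the basis of \cite{G1} gives the matrices
in the main theorem of that paper, up to the factor $2\pi\sqrt{-1}$.
\end{Rem}

\begin{Ex}
Let $k=1$, $L_0=t_0$ and $L_j=t_1-x_jt_0$ $(1\le j\le n)$ with distinct $x_j$.
This is the case of $F_D$, and the flacets are the singletons.
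The space $\CB$ consists of the forms $L_0^{-1}\ep_0\we\sum_{j\geq1}c_j\ep_j$ with $\sum_jc_j=0$,
and $U_{e_p-e_0}(\al)$ acts by
\[
  c_j\longmapsto(x_j-x_p)c_j+\frac{\al_j}{\al_0-1}\sum_{i=1}^nx_ic_i .
\]
\end{Ex}

\begin{Ex}
Let $k=2$ and $(L_0,\ldots,L_5)=(t_0,\,t_1,\,t_2,\,t_0-t_1,\,t_0-t_2,\,t_1-t_2)$.
The flacets are the singletons and the triple points $\{0,1,3\}$, $\{0,2,4\}$, $\{1,2,5\}$, $\{3,4,5\}$.
With $dt=dt_0\we dt_1\we dt_2$, the forms $b_1=dt/(L_0L_2L_3L_5)$ and $b_2=dt/(L_0L_1L_4L_5)$
are a basis of $\CB$. Put
\[
  \lambda=1-\al_{\{0,2,4\}},\qquad \mu=1-\al_{\{0,1,3\}},\qquad
  \tau=\frac{\lambda+\mu}{(1-\al_0)\lambda\mu}.
\]
For $(p,q)=(5,0)$, four chains occur in (\ref{unit}), and we obtain
\[
  \Phi(\al+e_5-e_0)=
  \begin{pmatrix}
    1-\frac{\al_3}{\lambda}-\frac{\al_2}{\mu}+\al_2\al_3\tau&-\al_1\al_4\tau\\[1mm]
    \al_2\al_3\tau&-1+\frac{\al_1}{\lambda}+\frac{\al_4}{\mu}-\al_1\al_4\tau
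  \end{pmatrix}\Phi(\al).
\]
\end{Ex}

\section{Proof of Proposition \ref{proj}}\label{sec-proof}
We fix $q$, and treat the $\al_j$ as independent variables until the last step.
For a flat $F\ni q$ and $x\in A_F$, we split $\pa x=\pa'x+\pa''x$, where $\pa'x$ is the sum
of the $\pa_Gx$ with $q\in G$. We define an endomorphism $\Lambda$ of $A_F$ by
\begin{align}\label{Lambda}
  \Lambda x:=\om_F\we\pa''x=\al_Fx-\om_F\we\pa'x ,
\end{align}
where the second equality follows from (\ref{euler}).

\begin{Lem}\label{comm}
If $q\in G\lessdot F$, then $\pa_G\Lambda=\Lambda\pa_G$ on $A_F$.
\end{Lem}
\begin{proof}
The form $\pa\pa'x=-\pa\pa''x$ has no component at a flat containing $q$.
Hence it equals $\sum_{q\in G\lessdot F}\pa''\pa_Gx$, and
\[
  \pa\Lambda x=\al_F\,\pa''x+\sum_{q\in G\lessdot F}\om_F\we\pa''\pa_Gx .
\]
We keep the components at the flats containing $q$. The first term has none.
A component $y$ of $\pa''\pa_Gx$ lies in $A_K$ with $q\notin K\lessdot G$.
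For $j\notin K$, the flat spanned by $K$ and $j$ contains $q$ if and only if it is $G$,
that is, $j\in G$. So what remains of $\om_F\we y$ is $\om_G\we y$.
Therefore $\pa'\Lambda x=\sum_G\om_G\we\pa''\pa_Gx=\sum_G\Lambda\pa_Gx$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
For the flats $F\ni q$, define endomorphisms $\Pi^F$ of $A_F$ recursively by
\[
  \Pi^Fx:=x+\sum_{q\in G\lessdot F}\frac1{\al_G}\,\om_F\we\Pi^G\pa_Gx .
\]
Then $\Pi^E=\Pi_q$. We have $\Pi^F\Lambda=\al_F$ by induction on $\rk F$.
Indeed, Lemma \ref{comm} and (\ref{Lambda}) give
\[
  \Pi^F\Lambda x=\Lambda x+\sum_{q\in G\lessdot F}\frac1{\al_G}\,\om_F\we\Pi^G\Lambda\pa_Gx
  =\Lambda x+\om_F\we\pa'x=\al_Fx .
\]
As $A_F$ is finite-dimensional, $\Pi^F=\al_F\Lambda^{-1}$. By Lemma \ref{comm} again,
\[
  \pa_G\Pi^E=\frac{\al_E}{\al_G}\,\Pi^G\pa_G\qquad(q\in G\lessdot E).
\]
No denominator here vanishes identically on $\fa_0$. So on $\fa_0$, the image of $\Pi_q$ lies in $B_q$.
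By (\ref{Pi}) we have $\Pi_q\vph-\vph\in\om\we A^k$, and by Lemma \ref{int} we have
$B_q\cap(\om\we A^k)=0$. This proves the first assertion.
The others follow from Fact \ref{fact} and Lemma \ref{int}.
\end{proof}

\section{Poles of the contiguity matrices}\label{sec-poles}
Let $S$ and $S'$ be non-empty proper subsets of $E$.
Hyperplanes $\al_S=c$ and $\al_{S'}=c'$ of $\fa_s$ are parallel only if $S'=S$ or $S'=S^c$.
Both $F$ and $F^c$ can be flacets. A pole and a zero of $U_\nu$ then lie on the same hyperplane,
and may cancel in the determinant. We therefore compute the residues themselves,
using the intersection form.

\begin{Lem}\label{residue}
Let $F$ be a flat with $q\in F$ and $p\notin F$. Along the hyperplane $\al_F=0$ of $\fa_0$,
the map $\Pi_q:B_p\to B_q$ has at most a simple pole, and its residue has rank $m_F$.
\end{Lem}
\begin{proof}
Let $R$ be the local ring of $\fa_0$ along this hyperplane, and $\kappa$ its residue field.
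For a proper flat $G\neq F,F^c$, the function $\al_G$ is a unit of $R$.
The flats in (\ref{Pi}) contain $q$, so none of them is $F^c$.
Hence $\al_F\Pi_q$ is defined over $R$. Let $\rho:A_E\ot\kappa\to B_q\ot\kappa$ be its reduction.

Call a basis $J$ of $E$ \emph{adapted} if $J\cap F$ spans $F$.
Since $M$ is connected, an adapted basis satisfies $|J\cap F^c|=k+1-\rk F<\rk F^c$. Thus
\begin{align}\label{adapted}
  \pa_\bG\ep_J=0\quad\text{if $J$ is adapted and $\bG$ passes through $F^c$.}
\end{align}

\emph{Step 1.} We mark the objects attached to $M/F$ with a bar.
Order each basis as $J=(J_1,J_2)$ with $J_2=J\cap F$, and define
\[
  \Res:A_E\to\bar A_{F^c}\ot A_F,\qquad
  \Res\ep_J:=\begin{cases}\bar\ep_{J_1}\ot\ep_{J_2}&(\text{$J$ adapted}),\\0&(\text{otherwise}).\end{cases}
\]
The chains $\bG$ ending at $F$ correspond to the complete chains $\bar\bG$ of $M/F$,
and $\pa_\bG\ep_J=(\pa_{\bar\bG}\ot1)\Res\ep_J$.
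The $\pa_{\bar\bG}$ separate the elements of $\bar A_{F^c}$, so $\Res$ is well defined.
It is surjective. Only chains through $F$ contribute to $\rho$, so $\rho$ factors through $\Res$.

In $\kappa$, the parameters are subject only to $\al_F=\al_{F^c}=0$.
So Proposition \ref{proj} applies over $\kappa$ to $M/F$ and to $M|F$.
Let $W$ be the tensor product of the quotient of $\bar A_{F^c}\ot\kappa$ by the multiples of $\bar\om$
and the quotient of $A_F\ot\kappa$ by the multiples of $\om_F$.
Then $\dim W=m_F$, and the two intersection forms give a non-degenerate form $I_W$ on $W$.
Let $\pi:A_E\ot\kappa\to W$ be the surjection induced by $\Res$.

\emph{Step 2.} We show that $\Ker\rho=\Ker\pi$.
Let $J_1\subset F^c$ be independent in $M/F$, and $J_2\subset F$ independent, with $|J_1|+|J_2|=k$. Then
\[
  \Res(\om\we\ep_{J_1}\we\ep_{J_2})=
  \begin{cases}
    (\bar\om\we\bar\ep_{J_1})\ot\ep_{J_2}&(|J_2|=\rk F),\\
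    \pm\,\bar\ep_{J_1}\ot(\om_F\we\ep_{J_2})&(|J_2|=\rk F-1).
  \end{cases}
\]
These elements span the kernel of the map onto $W$.
Since $\Pi_q$ kills $\om\we A^k$, so does $\rho$, and hence $\Ker\pi\subset\Ker\rho$.

Conversely, let $x\in\Ker\rho$, and lift it to $\tilde x\in A_E\ot R$. Then $\Pi_q\tilde x\in B_q\ot R$.
For adapted $J$, Lemma \ref{int} gives
\[
  I(\tilde x,\ep_J)=I(\Pi_q\tilde x,\ep_J).
\]
The chains through $F^c$ contribute to neither side, by (\ref{adapted}).
The chains through $F$ do not contribute to the right-hand side, because they have $q\in G_1$.
So the right-hand side lies in $R$.
Multiply the left-hand side by $\al_F$ and reduce to $\kappa$. Only the chains through $F$ remain.
As $\al_G=\al_{G\setminus F}$ in $\kappa$ for $G\supset F$, their sum is $I_W(\pi x,\pi\ep_J)$.
This number is therefore zero. The $\pi\ep_J$ span $W$, so $\pi x=0$.
We conclude that $\rho$ has rank $m_F$.

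\emph{Step 3.} It remains to see that $\rho(B_p\ot\kappa)$ is the whole image of $\rho$.
This image is spanned by the $\rho(\ep_J)$ with $J$ adapted.
No chain in $\Pi_p\ep_J$ passes through $F$, since $p\notin F$, and those through $F^c$
give zero by (\ref{adapted}). So $\Pi_p\ep_J\in B_p\ot R$.
Now $\Pi_q\Pi_p\ep_J=\Pi_q\ep_J$ shows that $\rho(\ep_J)\in\rho(B_p\ot\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)} and Remark \ref{det}]
By (\ref{unit}) and (\ref{prod}), all poles of $U_\nu^{\pm1}$ lie on hyperplanes
$\al_S=c$ with $\emptyset\neq S\neq E$ and $c\in\Z$.
On $\fa_1$, this equation is equivalent to $\al_{S^c}=1-c$.
So each such hyperplane is given by a unique pair $(S,c)$ with $c\geq1$.
Fix this pair, and let $R$ be the local ring along the hyperplane.

Call $c+\mu_S$ the \emph{level} of a shift $\mu$.
Consider the factor $U_{e_p-e_q}(\al+\mu)$, which belongs to the step from $\mu$ to $\mu+e_p-e_q$.
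Its denominators are $\al_G+\mu_G-1$ with $q\in G$, $p\notin G$.
Such a denominator is a unit of $R$, except in two cases:
$G=S$ and the level goes from $1$ to $0$, or $G=S^c$ and the level goes from $0$ to $1$.
By Lemma \ref{residue}, a step from level $1$ to level $0$ has at most a simple pole, with residue of rank $m_S$.
For a step from level $0$ to level $1$, the same holds with rank $m_{S^c}$.
The inverse of a factor is the factor of the reversed step.
So all other steps give elements of $GL(\CB\ot R)$.

Now choose the steps so that the level is monotone.
Take first $|\nu_S|$ steps between $S$ and $S^c$, all in the same direction,
and then steps inside $S$ and inside $S^c$.
If $c+\nu_S\geq1$, level $0$ is never reached, and $U_\nu\in GL(\CB\ot R)$.
If $c\leq-\nu_S$, exactly one step goes from $1$ to $0$, and none goes back.
Then $U_\nu$ and $U_\nu^{-1}$ have at most simple poles, with residues of ranks $m_S$ and $m_{S^c}$.
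This proves (1). In the second case, the Smith normal form over $R$ shows that
$\det U_\nu$ has order $m_{S^c}-m_S$, which gives Remark \ref{det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Put $U'_\mu(\al):=g(\al)^{-1}U_\mu(\al)g(\al+\mu)$.
Fix a flacet $F$ with $\nu_F<0$ and a residue class modulo $\nu_F$.
The matrices $g^{\pm1}$ have poles along only finitely many hyperplanes.
So we can choose $c\geq1$ in this class and $N>0$ with $c+N\nu_F\leq0$,
such that $g^{\pm1}$ have no pole along $\al_F=c$ or along $\al_F=c+N\nu_F$.
By (1), the matrix
\[
  U'_{N\nu}(\al)=U'_\nu(\al)\,U'_\nu(\al+\nu)\cdots U'_\nu(\al+(N-1)\nu)
\]
has a pole along $\al_F=c$. Hence $U'_\nu$ has a pole along $\al_F=c'$ for some $c'$ in the given class.
This produces $-\nu_F$ polar hyperplanes for each $F$.
Two flacets with $\nu_F<0$ are never complementary, so all these hyperplanes are distinct.
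\end{proof}

\section{Resonant parameters}\label{sec-res}
A relation which holds for generic $\al$ need not specialize merely because its
coefficients do, since the exact form in it may have further poles.
To exclude this, we consider the module
\[
  \CH:=\bigl(\C[\fa_1]\ot\Omega^{k+1}_{-1}\bigr)\big/\na_\al\bigl(\C[\fa_1]\ot\Omega^k_{-1}\bigr)
\]
over the coordinate ring $\C[\fa_1]=\C[\al_1,\ldots,\al_n]$.
Its fiber at any $\al\in\fa_1$ is $H(\al)$.
Each shift $\nu$ acts on it by $\sigma_\nu(f(\al)\vph):=f(\al+\nu)L^\nu\vph$.
We use the description of $\CH$ as an algebraic Mellin transform, due to Loeser and Sabbah \cite{LS}
(see also \cite{MT}), together with Kashiwara's theorem.

\begin{Fact}[{\cite[Theorem 1.6.1]{HTT}}]\label{kashiwara}
For a closed embedding $X\to Y$ of smooth varieties, the direct image is an equivalence from
the quasi-coherent $D_X$-modules to the quasi-coherent $D_Y$-modules supported on $X$.
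\end{Fact}

\begin{Lem}\label{simple}
The only $\C[\fa_1]$-submodules of $\CH$ stable under all $\sigma_\nu$ are $0$ and $\CH$.
The module $\CH$ is torsion-free, and contains $\C[\fa_1]\ot\CB$.
\end{Lem}
\begin{proof}
The functions $z_j=L_j/L_0$ embed $T$ as a closed subvariety of $Y=(\C^*)^n$.
The map $\vph\mapsto\pa(L_0\vph)$ identifies $\CH$ with
\begin{align}\label{mellin}
  \Omega^k(T)[\al_1,\ldots,\al_n]\Big/
  \Bigl(d+\sum_{j=1}^n\al_j\,d\log z_j\we\Bigr)\Omega^{k-1}(T)[\al_1,\ldots,\al_n].
\end{align}
The direct image of the right $D(T)$-module $\Omega^k(T)$ is
\[
  \Omega^k(T)\ot_{D(T)}\bigl(\CO(T)\ot_{\CO(Y)}D(Y)\bigr),
\]
and $D(Y)=\CO(Y)\ot\C[\theta_1,\ldots,\theta_n]$, where $\theta_j$ is the Euler operator in $z_j$.
A vector field $\xi$ on $T$ sends $\psi\in\Omega^k(T)$ to $-d\iota_\xi\psi$, and sends
$1\ot f(\theta)$ to $\sum_j\xi(\log z_j)\ot\theta_jf(\theta)$.
Since $\xi(\log z_j)\psi=d\log z_j\we\iota_\xi\psi$, the direct image is (\ref{mellin}) with $\al_j=\theta_j$.
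By $f(\theta)z^\nu=z^\nu f(\theta+\nu)$, the monomial $z^\nu=L^\nu$ acts as $\sigma_\nu$.
So the stable submodules are the $D(Y)$-submodules.
The module $\Omega^k(T)$ is simple, being a connection of rank one on a connected variety.
Thus the first assertion follows from Fact \ref{kashiwara}.

The map $\C[\fa_1]\ot\CB\to\CH$ is injective, because it is injective on the generic fibers by Lemma \ref{gen}.
As $\CB\neq0$, the torsion submodule is not all of $\CH$. It is stable under the $\sigma_\nu$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)}]
For a step $\nu=e_p-e_q$, (\ref{Pi}) shows that
$U_\nu b-L^\nu b=\na_\al(L_q^{-1}\eta)$ with $\eta\in A^k\ot\C(\fa_1)$.
So $L^\nu b=U_\nu b$ in $\CH\ot\C(\fa_1)$.
Applying the operators $\sigma_\mu$, we obtain this equality for every shift.
By (1), $d_\nu L^\nu b-P_\nu b$ is an element of $\CH$, and we have just seen that it is torsion.
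It is zero by Lemma \ref{simple}, and hence it is zero in every fiber $H(\al)$.
\end{proof}

We can also tell exactly when our forms remain a basis.

\begin{Cor}
For $a\in\fa_1$, the map $\CB\to H(a)$ is an isomorphism if and only if
$a_F\notin\Z_{>0}$ for every flacet $F$.
\end{Cor}
\begin{proof}
Let $R$ be the local ring at the point $a$. Let $h$ be the product of $\al_F-a_F$ over the
flacets with $a_F\in\Z_{>0}$.
By Lemma \ref{simple}, $\CH$ is generated by the spaces $L^\nu\CB$.
So Theorem \ref{main} gives
$R\ot\CB\subset R\ot_{\C[\fa_1]}\CH\subset h^{-1}R\ot\CB$.
If $h=1$, the assertion follows by taking fibers.
In general, the middle module is finitely generated.
If $\CB$ spans $H(a)$, it equals $R\ot\CB$ by Nakayama's lemma, and every $U_\nu$ is regular at $a$.
If $a_F\in\Z_{>0}$ for a flacet $F$, this contradicts Theorem \ref{main} (1) for a shift with $\nu_F=-a_F$.
\end{proof}

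\section{Application---Contingency tables with structural zeros}\label{sec-app}
Contiguity relations are used in \cite{G1}, \cite{GM} and \cite{TGKT} to evaluate the normalizing constant
\[
  Z(r,c;x)=\sum_u\prod_{i,j}\frac{x_{ij}^{u_{ij}}}{u_{ij}!}.
\]
Here the rows are indexed by $0\le i\le k$ and the columns by $k+1\le j\le n$.
The sum runs over the non-negative integer tables $u$ with row sums $r_i$ and column sums $c_j$.
We allow an arbitrary complex matrix $x$, whose entries and minors may vanish.
A table is \emph{admissible} if $u_{ij}=0$ whenever $x_{ij}=0$; only these contribute to $Z$.

Put $L_i=t_i$, $L_j=\sum_ix_{ij}t_i$ and $a=(-r,c)\in\fa_0$.
We may assume that the bipartite graph of the non-zero entries of $x$ is connected,
since otherwise $Z$ factors. Then $M$ is connected.
Call a proper flat a \emph{coordinate flat} if it is spanned by rows.
For such a flat $G$ and an admissible table $u$ with margins $(r,c)$,
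\begin{align}\label{hall}
  a_G=-\sum_{i\in G,\ j\notin G}u_{ij}\ \leq0 .
\end{align}
If $a_G=0$, all these tables split into the same two blocks, and $Z$ factors again.
So we assume that such a table $u$ exists, and that $a_G<0$ for every coordinate flat $G$.

For small $\delta>0$, the torus $\gamma=\{|t_i|=\delta^i\}$ lies in $\hat T$.
For integral $\al\in\fa_1$, we now put
$\Phi(\al):=(2\pi\sqrt{-1})^{-k-1}\bigl(\int_\gamma L^\al b_l\bigr)_l$.
Exact forms integrate to zero, so this vector satisfies Theorem \ref{main} (2).
The constant term of $L^a$ is $Z\prod_jc_j!$. Hence
\[
  Z(r,c;x)\prod_jc_j!=\frac1{(2\pi\sqrt{-1})^{k+1}}\int_\gamma L^{a+e_0}\,b,\qquad
  b:=L_0^{-1}\,\Pi_0(a)(\ep_0\we\cdots\we\ep_k)\in\CB .
\]
The form $b$ is defined, because only coordinate flats occur in the non-zero terms of (\ref{Pi}).
It is therefore enough to evaluate $\Phi(a+e_0)$.
We say that a shift $\nu$ is \emph{allowed} at $\al$ if $d_\nu(\al)\neq0$.
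In that case, Theorem \ref{main} (2) computes $\Phi(\al+\nu)$ from $\Phi(\al)$.

\begin{Prop}
Let $N=\sum_ir_i$.
\begin{enumerate}[(1)]
\item Suppose that a minor of $x$ vanishes only when the zero pattern of $x$ forces it to.
Let $a^0$ be the vector of signed margins of the table $u^0=(\min\{u_{ij},1\})$.
Then $a+e_0$ is reached from $a^0+e_0$ by at most $N$ allowed steps $e_j-e_i$.
\item For every $x$, there are a finite set of integral initial points and a finite set of shifts,
depending only on $M$, with the following property.
For all margins, $a+e_0$ is reached from an initial point by at most $2N+1$ allowed shifts from this set.
\end{enumerate}
In particular, for fixed $x$, the value $Z(r,c;x)$ is obtained from finitely many initial vectors by
$O(N)$ multiplications with matrices of size $\beta(M)$, and no division by zero occurs.
\end{Prop}
\begin{proof}
(1) Under the hypothesis, a subset of $E$ is independent if and only if its forms can be matched
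with distinct variables occurring in them.
By Hall's theorem, the forms of a circuit $J$ involve exactly $|J|-1=\rk J$ variables.
So their span is the span of these variables.
A flacet with more than one element is a union of circuits.
Therefore every flacet which contains a row is a coordinate flat.

Pass from $u^0$ to $u$ by raising one entry at a time.
Let $a'$ be the vector of signed margins of an intermediate table, and put $\al=a'+e_0$.
Raising the $(i,j)$ entry is the step $e_j-e_i$. Its denominator is a product of factors
$\al_F-1$, where $F$ is a flacet containing the row $i$.
The intermediate table has the same support as $u$, so (\ref{hall}) gives $\al_F-1\leq a'_F<0$.

(2) Divide the integral points of $\fa_1$ into finitely many classes, according to which subsets
$S\subset E$ satisfy $\al_S\geq1$ and which satisfy $\al_S\leq0$.
If $\al$ and $\al+\nu$ are in the same class, then $d_\nu(\al)\neq0$.
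Each class is the set of integral points of a rational polyhedron.
By Gordan's lemma, it is the sum of a finite set and of the monoid generated by finitely many
non-zero integral vectors of the recession cone.
Adding one of these vectors preserves the class.
It also increases $\sum_j|\al_j|$, since the class fixes the weak sign of each coordinate.
At $a+e_0$, this sum is at most $2N+1$.
\end{proof}

\end{document}
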